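# A short elementary proof that the uniform design is optimal for spherical harmonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Melas and Pepelyshev proved that the uniform distribution on the sphere is Φₚ-optimal, for every p ∈ [−∞,1), for estimating any set of complete levels of a spherical harmonic expansion. Their proof and its successors rest on the general equivalence theorem of optimal design. We prove the full theorem from rotation invariance, the expansion of one square, and the power mean inequality. The equality case also determines all optimal designs: they are the measures that integrate polynomials of degree at most d+k exactly, where d is the order of the model and k is the highest level of interest.

## 1. The theorem

Let σ be the uniform probability measure on the unit sphere $S\subset\mathbb R^3$. Let $Y_\ell^m$, $|m|\le\ell$, be the real spherical harmonics, and let $\mathcal H_\ell$ be the span of those of degree ℓ. The proof uses two properties:

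* **(H1)** The $Y_\ell^m$ are orthonormal in $L^2(\sigma)$.
* **(H2)** Each $\mathcal H_\ell$ is invariant under rotations.

(H1) is part of the set-up in [1]. (H2) is immediate from the usual definition of $\mathcal H_\ell$ as the homogeneous harmonic polynomials of degree ℓ, restricted to S. The Appendix also checks it from the coordinate formulas used in [1].

The model of order d has mean response $c^Tf(x)$, where $f=(Y_\ell^m)_{\ell\le d,\,|m|\le\ell}$ has $D=(d+1)^2$ entries. A *design* is a probability measure ξ on S. Its information matrix is
$$M=M(\xi)=\int ff^T\,d\xi .$$

Fix a nonempty set of levels $L\subseteq\{0,\dots,d\}$, and put $s=\sum_{\ell\in L}(2\ell+1)$. Let K consist of the s columns of $I_D$ that belong to these levels. Then $K^Tc$ lists the coefficients of interest, and $K^TK=I_s$.

A design is *feasible* if range K ⊆ range M, that is, if
$$K=MA\quad\text{for some matrix }A.$$
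In that case $K^TM^-K=A^TMA$ for every generalized inverse $M^-$. This matrix is positive definite, because $u^TA^TMAu=0$ forces $Ku=MAu=0$ and hence $u=0$. Put
$$C=C(\xi)=(K^TM^-K)^{-1}=(A^TMA)^{-1}.$$
Kiefer's criteria are
$$\Phi_p(\xi)=(\operatorname{tr}C^p)^{1/p},\qquad \Phi_0(\xi)=\det C,\qquad \Phi_{-\infty}(\xi)=\lambda_{\min}(C).$$
A design is *Φₚ-optimal* if it is feasible and maximizes Φₚ among feasible designs.

**Theorem 1.** *We have $M(\sigma)=I_D$. For every d, every L and every $p\in[-\infty,1]$, the design σ is Φₚ-optimal.*

This is the main theorem of [1] (Theorem 2.1), with the endpoint p = 1 added. The size $(2d+1)^2$ printed there for the identity matrix is a misprint for $(d+1)^2$.

## 2. Known proofs, and what is new

I know of three proofs in the literature. Each verifies the condition of the general equivalence theorem in Pukelsheim's book [5], and each imports two further results.

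| Proof | Finite p | p = −∞ | Input on harmonics |
|---|---|---|---|
| Dette, Melas, Pepelyshev [1] | [5, 7.20] | [5, 8.15] | Legendre addition formula |
| Dette, Konstantinou, Schorning, Gösmann [2], for all spheres | [5, 7.20] | [5, 8.15] | hyperspherical sum rule |
| Chakraborty, Dette, Kroll [3], for compact Lie groups and homogeneous manifolds | [5, 7.20] | a second equivalence theorem [5, 7.22] | Giné's addition formula |

Even the sufficiency half of the equivalence theorem rests on the convex analysis of matrix criteria. The other standard route is to average a design over the rotation group, as in [5, Chapters 13–14]. That route needs Haar measure, the matrix concavity of $M\mapsto C$, and the concavity and monotonicity of Φₚ as a function of C.

**What is new.**

1. Section 3 proves Theorem 1 with none of these tools. It uses no theorem of design theory, no special-function formula, no matrix concavity and no limit in p. It treats all p together, and singular and nonsingular M together.
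2. The same argument gives a one-line proof for the eigenvalue criteria of [1], and it proves the generalizations in [2, 3] (Section 4).
3. Its equality case characterizes all optimal designs (Theorem 3). Exact integration up to degree 2d was known to suffice; see [1] and Haines [4]. To my knowledge, the necessary and sufficient degree d+k is new.

**Credit.** The ingredients are classical. The contribution is to see that they suffice. Step 1 is Unsöld's identity, with its standard invariance proof (cf. [7, Chapter IV]). Step 2 is the completion of squares that underlies the Gauss–Markov theorem (cf. [5, Chapters 1 and 3]). The idea that a scalar information matrix of maximal trace is optimal for many criteria at once is due to Kiefer [6]. None of these results is assumed below.

## 3. Proof of Theorem 1

Put $g=K^Tf$. This is the vector of the s harmonics of interest. By (H1), $M(\sigma)=I_D$, so σ is feasible and $C(\sigma)=I_s$.

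**Step 1: $|g(x)|^2=s$ for every $x\in S$.** Let R be a rotation. By (H2), $g(Rx)=Ug(x)$ for some $s\times s$ matrix U. The entries of g are orthonormal, and so are those of $g\circ R$, because R preserves σ. Hence U is orthogonal, and $|g(Rx)|=|g(x)|$. Any point of S can be rotated to any other, so $|g|^2$ is constant. Its value is $\int|g|^2d\sigma=s$.

**Step 2: $\operatorname{tr}C\le s$ for every feasible ξ.** Put $h=CA^Tf$. Then
$$\int gh^T d\xi=K^TMA\,C=K^TK\,C=C,\qquad \int hh^Td\xi=C\,A^TMA\,C=C .$$
Expanding the square and using Step 1 gives
$$0\le\int|g-h|^2\,d\xi=s-2\operatorname{tr}C+\operatorname{tr}C=s-\operatorname{tr}C. \tag{1}$$

**Step 3: conclusion.** Let $m_p=(\frac1s\sum_i\lambda_i^p)^{1/p}$ be the power mean of the eigenvalues of C. As usual, $m_0$ is the geometric mean and $m_{-\infty}$ is the minimum. The criterion Φₚ is a strictly increasing function of $m_p$: it equals $s^{1/p}m_p$, $m_0^s$ or $m_{-\infty}$ in the three cases. By the power mean inequality and (1),
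$$m_p\le m_1=\frac{\operatorname{tr}C}{s}\le1. \tag{2}$$
For σ all the eigenvalues equal 1, so $m_p=1$. ∎

For completeness, we recall why $m_p\le m_1$ for positive numbers and p < 1, with equality only if the numbers are all equal. This is clear for p = −∞. Otherwise, scale so that $m_1=1$ and average the tangent-line inequality $(\lambda^p-1)/p\le\lambda-1$, which is strict unless λ = 1. For p = 0, read its left side as $\log\lambda$.

The rest of the paper gives consequences and is not needed for Theorem 1.

## 4. Eigenvalue criteria and other spaces

Let $\mu_1\le\dots\le\mu_D$ be the eigenvalues of M(ξ). The criterion $\Psi_{p,r}$ of [1] is an increasing function of the power mean $m_p(\mu_1,\dots,\mu_r)$. This mean is taken to be 0 if $p\le0$ and $\mu_1=0$.

**Corollary 2** ([1, Corollary 2.2], with p = 1 added). *The design σ maximizes $\Psi_{p,r}$ for all $p\in[-\infty,1]$ and $1\le r\le D$.*

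*Proof.* Step 1 with $K=I_D$ gives $\operatorname{tr}M=\int|f|^2d\xi=D$. Hence
$$m_p(\mu_1,\dots,\mu_r)\le\frac{\mu_1+\dots+\mu_r}{r}\le\frac{\operatorname{tr}M}{D}=1,$$
with equality for σ. ∎

This also repairs the argument printed in [1]. That argument ends with the inequality $\lambda_{\min}(M(\xi))<1$, which does not in fact contradict the E-optimality of σ.

**Other spaces.** The proof of Theorem 1 used only that f is orthonormal, and that a transitive group preserves both σ and the span of the entries of g. It therefore applies to spheres of any dimension, compact Lie groups and compact homogeneous Riemannian manifolds, with Laplace eigenspaces as levels. For complex bases, replace transposes by conjugate transposes.

Corollary 2 carries over in the same way, and its case p = 1 is the criterion "sum of the r smallest eigenvalues". This yields all the optimality statements of [2, Theorem 3.1] and [3, Theorem 3.1].

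## 5. All optimal designs

Let $\Pi_n$ be the space of polynomials of degree at most n, restricted to S, and put $\Pi_{-1}=\{0\}$. Then $\Pi_n=\mathcal H_0\oplus\dots\oplus\mathcal H_n$ (see the Appendix). Call ξ *exact to degree n* if $\int P\,d\xi=\int P\,d\sigma$ for all $P\in\Pi_n$.

For function spaces V and W, write VW for the span of all products of their elements. Thus $\Pi_a\Pi_b=\Pi_{a+b}$ for $a,b\ge0$.

**Theorem 3.** *Let $p\in[-\infty,1)$ and $k=\max L$. For a design ξ, the following are equivalent:*

* *(a) ξ is Φₚ-optimal;*
* *(b) $M(\xi)K=K$;*
* *(c) ξ is exact to degree d+k.*

*Proof.* (a) ⇒ (b). Equality holds throughout (2). Since p < 1, this gives $C=I_s$. By (1), g = h holds ξ-almost everywhere. Therefore
$$MK=\int fg^Td\xi=\int fh^Td\xi=MAC=K.$$

(b) ⇒ (a). The design is feasible with A = K, and $C=(K^TMK)^{-1}=I_s$.

(b) ⇔ (c). Condition (b) says that $\int fg^Td\xi=\int fg^Td\sigma$. Equivalently, ξ and σ give the same integrals on
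$$W=\sum_{\ell\in L}\mathcal H_\ell\,\Pi_d\subseteq\Pi_{d+k}.$$
It remains to show that $W=\Pi_{d+k}$.

Let u be a homogeneous harmonic polynomial of degree j. Consider the classical harmonic projections of the products $x_iu$, scaled as
$$u_i=(2j+1)\,x_iu-|x|^2\,\partial_iu\qquad(i=1,2,3).$$
These are homogeneous of degree j+1. They are harmonic because $\Delta(x_iu)=2\partial_iu$ and $\Delta(|x|^2\partial_iu)=(4j+2)\partial_iu$. Euler's identity gives $\sum_ix_iu_i=(j+1)u$ on S. Hence $\mathcal H_j\subseteq\mathcal H_{j+1}\Pi_1$.

Iterating gives $\mathcal H_j\subseteq\mathcal H_k\Pi_{k-j}\subseteq W$ for all $j\le k$, since $k\le d$. So $\Pi_k\subseteq W$. For $1\le i\le d$,
$$\Pi_{k+i}=\mathcal H_k\Pi_i+\Pi_{k-1}\Pi_i\subseteq W+\Pi_{k+i-1}.$$
Induction on i gives $\Pi_{d+k}\subseteq W$. ∎

In particular, the set of optimal designs depends neither on p < 1 nor on the levels of L below k.

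For example, equal masses at the six points $\pm e_1,\pm e_2,\pm e_3$ are exact to degree 3. This design is therefore optimal for $L=\{0,1\}$ in the model of order 2, although that model has nine parameters.

## 6. The discrete designs

The two remaining theorems of [1] also have short proofs in terms of exactness. Both arguments are classical in quadrature theory (cf. [8, 9]). We include them so that every theorem of [1] is covered. Note that $z=x_3$ is uniformly distributed on [−1,1] under σ.

**Proposition 4.** *Let nodes $z_i\in[-1,1]$ and weights $w_i>0$ form a quadrature rule for $dz/2$ that is exact to degree n. Let $t\ge n+1$. On each circle $x_3=z_i$, put mass $w_i/t$ at each of t equally spaced azimuths. The resulting design is exact to degree n.*

*Proof.* Consider a monomial $x_1^ax_2^bx_3^e$ of degree at most n. On each circle it is a trigonometric polynomial of degree less than t in the azimuth. Its average over the t azimuths therefore equals its mean over the circle.

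That mean is 0 if a+b is odd, and a constant multiple of $(1-z^2)^{(a+b)/2}z^e$ otherwise. In both cases it is a polynomial in z of degree at most n, which the rule integrates exactly. ∎

Taking n = 2d gives $M=I_D$, so the design is Φₚ-optimal and $\Psi_{p,r}$-optimal. This is [1, Theorem 3.2]. By Theorem 3, n = d+k already suffices for Φₚ-optimality.

**Proposition 5** (cf. [1, Theorem 3.6]). *Let ζ be the largest zero of the Legendre polynomial $P_{d+1}$. No design with $M(\xi)=I_D$ is concentrated on the band $|z|<\zeta$.*

*Proof.* For d = 0 the band is empty, so let $d\ge1$. Then ±ζ are distinct zeros of $P_{d+1}$, and $q(z)=P_{d+1}(z)/(\zeta^2-z^2)$ is a polynomial of degree d−1.

If $M(\xi)=I_D$, then ξ and σ give the same integrals on $\Pi_d\Pi_d=\Pi_{2d}$. Since $P_{d+1}$ is orthogonal to polynomials of lower degree,
$$\int(\zeta^2-z^2)\,q^2\,d\xi=\frac12\int_{-1}^1P_{d+1}\,q\,dz=0 .$$
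If ξ were concentrated on the band, q would vanish ξ-almost everywhere. But $\int q^2d\xi=\int q^2d\sigma>0$. ∎

## Appendix: (H2) from the coordinate formulas

In [1, (2.2) and (2.4)], each $Y_\ell^{\pm m}$ with $0\le m\le\ell$ is a polynomial of degree ℓ−m in $x_3$, multiplied by the real or imaginary part of $(x_1+ix_2)^m$. So it lies in $\Pi_\ell$.

Since $x_3^2=1-x_1^2-x_2^2$ on S, the space $\Pi_n$ is spanned by the monomials of degree at most n in which $x_3$ has exponent 0 or 1. There are $\binom{n+2}2+\binom{n+1}2=(n+1)^2$ of these. Hence the $(n+1)^2$ orthonormal functions $Y_\ell^m$ with $\ell\le n$ form a basis of $\Pi_n$.

It follows that $\mathcal H_\ell$ is the orthogonal complement of $\Pi_{\ell-1}$ in $\Pi_\ell$. Rotations preserve both spaces and the inner product, so they preserve $\mathcal H_\ell$.

## References

1. H. Dette, V. B. Melas and A. Pepelyshev, Optimal designs for three-dimensional shape analysis with spherical harmonic descriptors, *Ann. Statist.* 33 (2005), 2758–2788; arXiv:math/0603075.
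2. H. Dette, M. Konstantinou, K. Schorning and J. Gösmann, Optimal designs for regression with spherical data, *Electron. J. Stat.* 13 (2019), 361–390; arXiv:1710.10526.
3. S. Chakraborty, H. Dette and M. Kroll, Optimal designs for regression on Lie groups, arXiv:2410.00429 (2024).
4. L. M. Haines, Optimal designs for spherical harmonic regression, arXiv:2411.13356 (2024).
5. F. Pukelsheim, *Optimal Design of Experiments*, Wiley, 1993; reprinted by SIAM, 2006.
6. J. Kiefer, Construction and optimality of generalized Youden designs, in *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.), North-Holland, 1975, 333–353.
7. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
8. A. H. Stroud, *Approximate Calculation of Multiple Integrals*, Prentice-Hall, 1971.
9. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
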